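\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goldberg and Green that the wave operators for $H=\Delta^2+V$ are bounded on $L^p(\R^3)$, $1<p<\infty$, when zero energy is regular and $H$ has no embedded eigenvalues. All energies are treated at once, with no threshold expansion of the perturbed resolvent and no pointwise bounds on the kernel of the wave operator. The proof also lowers the decay required of $V$ from $\beta>9$ to $\beta>5$, where $|V(x)|\les\la x\ra^{-\beta}$.
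\end{abstract}

\title[A short proof for fourth order wave operators]{A short proof of the $L^p$ boundedness of fourth order wave operators in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider $H_0=\Delta^2$ and $H=\Delta^2+V$ on $L^2(\R^3)$, where $V$ is real, bounded and decaying. The associated wave operators are the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}.
\]
For short range potentials they exist and are complete \cite{Ag}, so that $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$ for bounded Borel functions $f$. Bounds for $W_\pm$ on $L^p$ therefore carry estimates for $H_0$, such as dispersive estimates, over to the absolutely continuous part of $H$.

As in \cite{GG}, zero energy is called \emph{regular} when $\psi=0$ is the only distributional solution of $H\psi=0$ in $L^\infty(\R^3)$. We write $\la x\ra=(1+|x|^2)^{1/2}$.

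\begin{theorem}\label{thm:main}
Let $V$ be real-valued with $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>5$. Suppose that $H$ has no positive eigenvalues and that zero energy is regular. Then $W_\pm$ extend to bounded operators on $L^p(\R^3)$ for every $1<p<\infty$.
\end{theorem}

For $\beta>9$ this is the main theorem of Goldberg and Green \cite{GG}, which was the first extension of Yajima's $L^p$ theory \cite{Y95} to operators of higher order. Mizutani, Wan and Yao proved weak $(1,1)$ bounds for $\beta>11$ and showed that the conclusion can fail at $p=1,\infty$ \cite{MWY1}. They also treated zero energy resonances \cite{MWY2}. For $(-\Delta)^m+V$ on $\R^n$, see Erdo\u{g}an and Green \cite{EG} when $n>2m$, and Cheng, Soffer, Wu and Yao \cite{CSWY1,CSWY2} in low dimensions. The results of \cite{CSWY1} include the present case, again for $\beta>9$. The condition $\beta>5$ is the one under which Erdo\u{g}an, Green and Toprak \cite{EGT} proved the dispersive estimate in the regular case. The hypothesis on positive eigenvalues does not follow from decay of $V$; see \cite{FSWY}.

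The proofs in \cite{GG,MWY1,CSWY1} separate low from high energies. At low energy they expand the inverse of a Birman--Schwinger operator and estimate the oscillatory kernel produced by each term. High energies require a second argument. We use instead the single formula
\begin{equation}\label{eq:intro}
W_-u(x)=u(x)-\int_{\R^3}V(z)\,[K\,m_z(D)u](x-z)\,dz,
\qquad m_z(\xi)=\frac{\psi_\xi(z)}{|\xi|}.
\end{equation}
Here $\psi_\xi$ is the distorted plane wave of frequency $\xi$, and $K$ is a fixed operator, essentially the Hilbert transform of a spherical mean. Two observations show that $m_z$ is an $L^p$ multiplier. First, once its pole at zero is subtracted, the free resolvent kernel satisfies Mikhlin's conditions on the \emph{whole} half-line of energies. Second, an explicit rank-one factor removes that pole from the Lippmann--Schwinger equation. What is left is a continuous family of invertible operators on the compact interval $[0,\infty]$, and the same factor supplies the power of $|\xi|$ needed in \eqref{eq:intro}.

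The closest earlier method is Yajima's \cite{Y22} for $-\Delta+V$ on $\R^2$, which builds on \cite{CMY}. From it we take the idea of superposing translates of one model operator composed with multipliers, and the use of Taylor's formula and Riesz transforms in \eqref{eq:b}. That method was applied to $\Delta^2+V$ in \cite{GY,MWY2}, together with an energy decomposition and threshold expansions. A low energy truncation of $K$ appears in \cite{GG}, where it is reduced to a weighted maximal Hilbert transform following \cite{Y18}. Our contribution is to replace the decomposition and the expansions by the two observations above. No result of these papers is used. Beyond elementary functional analysis, we need only Mikhlin's theorem and the $L^p$ boundedness of the Hilbert and Riesz transforms.

Section~\ref{sec:prelim} contains two lemmas on the free resolvent. We bound $m_z$ in Section~\ref{sec:waves}, and derive \eqref{eq:intro} and Theorem~\ref{thm:main} in Section~\ref{sec:stat}. The invertibility statement used in Section~\ref{sec:waves} is proved in Section~\ref{sec:inv}.

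\section{Preliminaries}\label{sec:prelim}

From now on the hypotheses of Theorem~\ref{thm:main} are in force and $1<p<\infty$. Implicit constants may depend on $p$ and $V$. We normalize the Fourier transform by $u(x)=\int e^{ix\cdot\xi}\,\widehat u(\xi)\,d\xi$. The Fourier multiplier with symbol $m$ is $m(D)$, and $\|m\|_{M_p}$ is its norm on $L^p(\R^3)$. We put $\sinc s=s^{-1}\sin s$, so that $\sinc|x|$ is the mean of $e^{ix\cdot\omega}$ over $\omega\in S^2$.

For a function $h$ on $(0,\infty)$ with values in a Banach space, $h=O_2(N)$ means that $h$ is $C^2$ in norm and
\[
\lambda^j\|\partial_\lambda^jh(\lambda)\|\les N\qquad\text{for all }\lambda>0\text{ and }j=0,1,2.
\]
Such bounds multiply, by the Leibniz rule. Mikhlin's theorem \cite[Chapter~IV, \S3]{St} states that $\|m\|_{M_p}\les N$ if $m\in C^2(\R^3\setminus\{0\})$ and $|\partial^\alpha m(\xi)|\le N|\xi|^{-|\alpha|}$ for $|\alpha|\le2$. In particular, for scalar $h$,
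\begin{equation}\label{eq:mikhlin}
h=O_2(N)\quad\Longrightarrow\quad\|h(|\xi|)\|_{M_p}\les N.
\end{equation}

For $0<\arg\lambda<\pi/2$, the resolvent $(\Delta^2-\lambda^4)^{-1}=\frac1{2\lambda^2}[(-\Delta-\lambda^2)^{-1}-(-\Delta+\lambda^2)^{-1}]$ is convolution with
\begin{equation}\label{eq:R}
R_\lambda(x)=\frac{F(\lambda|x|)}{\lambda},\qquad F(s)=\frac{e^{is}-e^{-s}}{8\pi s}.
\end{equation}
The function $F$ is entire and is bounded on the closed first quadrant. We use \eqref{eq:R} for $\lambda>0$ as well. Then $R_\lambda$ is bounded and Lipschitz, and by passage to the limit $(\Delta^2-\lambda^4)(R_\lambda*f)=f$ for $f\in L^1$.

\begin{lemma}\label{lem:K}
For $f\in L^p(\R^3)$ with $\widehat f$ continuous and compactly supported, let
\[
Kf(x)=\int_{\R^3}F(|x||\xi|)\,\widehat f(\xi)\,d\xi.
\]
Then $\|Kf\|_p\les\|f\|_p$.
\end{lemma}

\begin{proof}
For $s>0$, subtracting the classical integrals
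\[
\pv\int_0^\infty\frac{t\sin st}{t^2-1}\,dt=\frac\pi2\cos s,\qquad
\int_0^\infty\frac{t\sin st}{t^2+1}\,dt=\frac\pi2e^{-s}
\]
gives
\begin{equation}\label{eq:Fpv}
F(s)=\frac{i}{8\pi}\sinc s+\frac1{2\pi^2}\,\pv\int_0^\infty\sinc(st)\,\frac{t^2\,dt}{t^4-1}.
\end{equation}
The last integral converges uniformly for bounded $s$. Define $U$ to be zero on $(-\infty,0]$ and
\[
U(r^3)=\frac1{4\pi}\int_{S^2}f(r\omega)\,d\omega=\int_{\R^3}\sinc(r|\xi|)\,\widehat f(\xi)\,d\xi,\qquad r>0.
\]
H\"older's inequality on $S^2$ gives $\|U\|_{L^p(\R)}\les\|f\|_p$. Insert \eqref{eq:Fpv} into the definition of $K$ and set $\rho=|x|^3$, $\tau=t^3$. The result is
\[
Kf(x)=\frac i{8\pi}U(\rho)+\frac1{6\pi^2}\,\pv\int_0^\infty\frac{U(\rho\tau)}{\tau^{4/3}-1}\,d\tau.
\]
Since $dx=\frac{4\pi}3\,d\rho$ on radial functions, we must bound the right side in $L^p(d\rho)$. We have
\[
\frac1{\tau^{4/3}-1}=\frac3{4(\tau-1)}+O\Big(\frac1{1+\tau}\Big),\qquad\tau>0.
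\]
The first term produces a multiple of the Hilbert transform of $U$, and the Hilbert transform is bounded on $L^p(\R)$. By Minkowski's inequality the second term contributes at most a constant times $\|U\|_p\int_0^\infty\tau^{-1/p}(1+\tau)^{-1}\,d\tau\les\|U\|_p$.
\end{proof}

Since $\beta>5$, we can fix $\sigma>1$ such that
\begin{equation}\label{eq:sigma}
\int_{\R^3}\la y\ra^{2\sigma}|V(y)|\,dy<\infty.
\end{equation}
Let $X$ be the Banach space of continuous functions on $\R^3$ with $\|f\|_X=\sup_x\la x\ra^{-\sigma}|f(x)|<\infty$. It contains the constant function $\one$. From $\la x-y\ra\les\la x\ra\la y\ra$ and \eqref{eq:sigma} we get
\begin{equation}\label{eq:conv}
\|k(\cdot-y)\|_X\les\la y\ra^\sigma\|k\|_X,\qquad\|k*(Vf)\|_X\les\|k\|_X\|f\|_X.
\end{equation}
Because $\sigma>1$, a sequence of continuous functions satisfies
\begin{equation}\label{eq:X}
|f_n(x)|\le C\la x\ra\ \text{ and }\ f_n\to f\text{ locally uniformly}\quad\Longrightarrow\quad f_n\to f\text{ in }X.
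\end{equation}

\begin{lemma}\label{lem:G}
Let $a=F(0)=\frac{1+i}{8\pi}$ and $G_\lambda=R_\lambda-a/\lambda$. Then $G_\lambda=O_2(1)$ in $X$. Moreover, $G_\lambda$ converges in $X$ to $G_0(x)=-|x|/(8\pi)$ as $\lambda\to0$, and to $0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
We have $G_\lambda(x)=|x|\,g(\lambda|x|)$, where
\[
g(s)=\frac{F(s)-a}{s}=\frac{e^{is}-e^{-s}}{8\pi s^2}-\frac as
\]
is entire and $g(0)=-1/(8\pi)$. For $s\ge1$ we see that $g=O(s^{-1})$ and $g',g''=O(s^{-2})$. Thus $s^jg^{(j)}(s)$ is bounded on $[0,\infty)$ for $j=0,1,2$, which means that
\[
|\lambda^j\partial_\lambda^jG_\lambda(x)|\les|x|,\qquad\lambda>0,\quad j=0,1,2.
\]
By \eqref{eq:X} these pointwise derivatives are continuous $X$-valued functions of $\lambda$, so they are also derivatives in norm. The two limits hold locally uniformly, and hence in $X$ by \eqref{eq:X}.
\end{proof}

\section{Distorted Plane Waves}\label{sec:waves}

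Write $R_\lambda V$ and $G_\lambda V$ for the operators $f\mapsto R_\lambda*(Vf)$ and $f\mapsto G_\lambda*(Vf)$. By \eqref{eq:conv} they belong to $\cB(X)$, the space of bounded operators on $X$. The spectral hypotheses enter only through the following statement, which is proved in Section~\ref{sec:inv}.

\begin{prop}\label{prop:inv}
For every $\lambda>0$ the operator $I+R_\lambda V$ is invertible on $X$. Its inverse $E(\lambda)$ satisfies
\[
E(\lambda)=O_2(1)\ \text{ in }\cB(X),\qquad h_\lambda:=\lambda^{-1}E(\lambda)\one=O_2(1)\ \text{ in }X.
\]
\end{prop}

Let $e_\xi(x)=e^{ix\cdot\xi}$. For $\xi\ne0$ define
\[
\psi_\xi=E(|\xi|)e_\xi,\qquad m_z(\xi)=\psi_\xi(z)/|\xi|.
\]
The map $\xi\mapsto\psi_\xi$ is bounded and continuous from $\R^3\setminus\{0\}$ to $X$. The Lippmann--Schwinger equation $(I+R_{|\xi|}V)\psi_\xi=e_\xi$ reads
\begin{equation}\label{eq:LS}
\psi_\xi(x)=e^{ix\cdot\xi}-\int_{\R^3}V(z)\,F(|x-z||\xi|)\,m_z(\xi)\,dz,
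\end{equation}
and it implies that $(\Delta^2+V)\psi_\xi=|\xi|^4\psi_\xi$ in the sense of distributions.

\begin{lemma}\label{lem:m}
For every $z\in\R^3$ we have $\|m_z\|_{M_p}\les\la z\ra^\sigma$.
\end{lemma}

\begin{proof}
Put $\lambda=|\xi|$ and write $e_\xi=\one+\lambda b_\xi$, where
\begin{equation}\label{eq:b}
b_\xi(w)=\frac{e^{iw\cdot\xi}-1}{|\xi|}=\frac{iw\cdot\xi}{|\xi|}\int_0^1e^{i\theta w\cdot\xi}\,d\theta.
\end{equation}
As functions of $\xi$, the two factors on the right are the symbols of a combination of Riesz transforms and of an average of translations. Hence $\xi\mapsto b_\xi(w)$ has $M_p$ norm $\les|w|$.

The identity $E(\lambda)=I-E(\lambda)R_\lambda V$ gives
\begin{equation}\label{eq:m}
m_z(\xi)=h_\lambda(z)+[E(\lambda)b_\xi](z)
=h_\lambda(z)+b_\xi(z)-\int_{\R^3}\Gamma_\lambda(z,w)\,b_\xi(w)\,V(w)\,dw,
\end{equation}
where
\[
\Gamma_\lambda(\cdot,w)=E(\lambda)[R_\lambda(\cdot-w)]=a\,h_\lambda+E(\lambda)[G_\lambda(\cdot-w)].
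\]
We could move $E(\lambda)$ under the integral because $w\mapsto R_\lambda(\cdot-w)$ is bounded and continuous with values in $X$, and $b_\xi V\in L^1$. By Proposition~\ref{prop:inv}, Lemma~\ref{lem:G} and \eqref{eq:conv},
\[
h_\lambda(z)=O_2(\la z\ra^\sigma),\qquad\Gamma_\lambda(z,w)=O_2(\la z\ra^\sigma\la w\ra^\sigma).
\]
Applying \eqref{eq:mikhlin} and Minkowski's inequality in \eqref{eq:m}, and then \eqref{eq:sigma}, we obtain
\[
\|m_z\|_{M_p}\les\la z\ra^\sigma+|z|+\la z\ra^\sigma\int_{\R^3}\la w\ra^{\sigma}|w|\,|V(w)|\,dw\les\la z\ra^\sigma.\qedhere
\]
\end{proof}

\section{The Stationary Representation}\label{sec:stat}

Let $\cD$ be the space of functions $u$ with $\widehat u\in C_c^\infty(\R^3\setminus\{0\})$. It is dense in $L^2\cap L^p$ and is invariant under $H_0$ and $e^{-itH_0}$. For $u\in\cD$ set
\[
\Omega u(x)=\int_{\R^3}\psi_\xi(x)\,\widehat u(\xi)\,d\xi.
\]
By \eqref{eq:LS} and Fubini's theorem,
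\begin{equation}\label{eq:Omega}
\Omega u(x)=u(x)-\int_{\R^3}V(z)\,[K\,m_z(D)u](x-z)\,dz.
\end{equation}
Lemmas~\ref{lem:K} and~\ref{lem:m} now give the main estimate:
\begin{equation}\label{eq:bound}
\|\Omega u-u\|_p\le\int_{\R^3}|V(z)|\,\|K\,m_z(D)u\|_p\,dz
\les\|u\|_p\int_{\R^3}\la z\ra^\sigma|V(z)|\,dz\les\|u\|_p.
\end{equation}
It remains to identify $\Omega$ with $W_-$. This is the classical representation of the wave operator by distorted plane waves, see \cite{Ik,Ag}. With \eqref{eq:bound} at hand it has a quick direct proof.

\begin{lemma}\label{lem:W}
For $u\in\cD$ we have $e^{itH}e^{-itH_0}u\to\Omega u$ in $L^2$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K} and \eqref{eq:bound} with $p=2$, both $K$ and $\Omega$ extend boundedly to $L^2$. The equation for $\psi_\xi$ gives $(\Delta^2+V)\Omega u=\Omega H_0u$ as distributions, so $\Omega$ maps $\cD$ into the domain of $H$ and $H\Omega=\Omega H_0$ on $\cD$. Thus $e^{itH}\Omega e^{-itH_0}u$ has derivative zero in $t$, and it equals $\Omega u$. By \eqref{eq:Omega},
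\[
\|e^{itH}e^{-itH_0}u-\Omega u\|_2=\|(I-\Omega)e^{-itH_0}u\|_2
\le\int_{\R^3}|V(z)|\,\|Ke^{-itH_0}m_z(D)u\|_2\,dz.
\]
The integrand is $\les\la z\ra^\sigma|V(z)|\,\|u\|_2$ uniformly in $t$. By dominated convergence and density, it suffices to show that $\|Ke^{-itH_0}f\|_2\to0$ for $f\in\cD$.

For $t<0$ and $r=|x|$, polar coordinates give
\[
Ke^{-itH_0}f(x)=\frac1r\int_0^\infty(e^{i\lambda r}-e^{-\lambda r})\,e^{i|t|\lambda^4}\phi(\lambda)\,d\lambda
\]
with $\phi\in C_c^\infty(0,\infty)$ depending only on $f$. On the support of $\phi$, each exponent $\Phi(\lambda)=\zeta\lambda r+i|t|\lambda^4$, $\zeta\in\{i,-1\}$, satisfies $\operatorname{Re}\Phi\le0$, $|\Phi'|\gtrsim r+|t|$ and $|\Phi''|\les|t|$. One integration by parts yields $|Ke^{-itH_0}f(x)|\le C_f\,r^{-1}(r+|t|)^{-1}$. Hence $\|Ke^{-itH_0}f\|_2=O(|t|^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:W} and \eqref{eq:bound}, $\|W_-u\|_p\les\|u\|_p$ for $u\in\cD$, and by density for all $u\in L^2\cap L^p$. Since $V$ is real, $W_+u=\overline{W_-\overline u}$, so $W_+$ obeys the same bound.
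\end{proof}

\section{Proof of Proposition~\ref{prop:inv}}\label{sec:inv}

The pole of $R_\lambda V$ at $\lambda=0$ takes values in the constant functions. We cancel it by the familiar device of subtracting the value at a point, which here does the work of the projections and the Feshbach formula in \cite{JN,EGT,GG}. For $0\le\lambda\le\infty$ define $S_\lambda\in\cB(X)$ by
\[
S_\lambda f=f-\frac{f(0)}{1+\lambda}\,\one,\qquad\text{so that}\qquad S_\lambda\one=\frac\lambda{1+\lambda}\,\one.
\]
For $\lambda>0$ it has the inverse $f\mapsto f+\lambda^{-1}f(0)\one$. For $0<\lambda<\infty$ let $A(\lambda)=S_\lambda(I+R_\lambda V)$. Since $R_\lambda=G_\lambda+a/\lambda$,
\begin{equation}\label{eq:A}
A(\lambda)f=S_\lambda(I+G_\lambda V)f+\frac a{1+\lambda}\Big(\int_{\R^3}Vf\,dy\Big)\one.
\end{equation}
By Lemma~\ref{lem:G} and \eqref{eq:conv}, $A(\lambda)=O_2(1)$ in $\cB(X)$, and \eqref{eq:A} extends $A$ to a norm continuous function on $[0,\infty]$ with $A(\infty)=I$.

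We claim that $A(\lambda)$ is invertible for every $\lambda\in[0,\infty]$. Granting this, $A^{-1}$ is continuous on a compact interval and therefore bounded. The formula $(A^{-1})'=-A^{-1}A'A^{-1}$ and its derivative then give $A(\lambda)^{-1}=O_2(1)$. The proposition follows, because
\[
E(\lambda)=A(\lambda)^{-1}S_\lambda,\qquad h_\lambda=\frac1{1+\lambda}A(\lambda)^{-1}\one.
\]

To prove the claim, note that for $0<\lambda<\infty$ the operator $R_\lambda V$ maps the unit ball of $X$ to a uniformly bounded, uniformly Lipschitz family. It is compact by the Arzel\`a--Ascoli theorem and \eqref{eq:X}. As $S_\lambda-I$ has rank one, $A(\lambda)-I$ is compact, and by continuity so is $A(0)-I$. By the Fredholm alternative we need only prove injectivity. Suppose that $A(\lambda)\psi=0$ with $\psi\in X$ and $0\le\lambda<\infty$, and put $f=V\psi$. Then $f$ is bounded, and $\la y\ra f\in L^1$ by \eqref{eq:sigma}.

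\smallskip
\noindent\emph{The case $\lambda=0$.} Every function in the range of $S_0$ vanishes at the origin, so evaluating \eqref{eq:A} there gives $\int f=0$. Then $S_0(\psi+G_0*f)=0$, that is, $\psi+G_0*f$ is a constant $c$. Since $\Delta^2G_0=\delta$, it follows that $H\psi=0$. Using $\int f=0$ once more,
\[
|\psi(x)-c|=\frac1{8\pi}\Big|\int_{\R^3}\big(|x-y|-|x|\big)f(y)\,dy\Big|\le\frac1{8\pi}\int_{\R^3}|y|\,|f(y)|\,dy.
\]
So $\psi$ is bounded, and $\psi=0$ because zero energy is regular.

\smallskip
\noindent\emph{The case $\lambda>0$.} This is Agmon's argument \cite{Ag}. As $S_\lambda$ is invertible, $\psi=-R_\lambda*f$, and hence $H\psi=\lambda^4\psi$ as distributions. The number $\int\psi\overline f=\int V|\psi|^2$ is real, and $R_\lambda$ is even with $\operatorname{Im}R_\lambda(x)=\sinc(\lambda|x|)/(8\pi\lambda)$. Taking imaginary parts, we find
\[
0=\iint\sinc(\lambda|x-y|)\,f(y)\overline{f(x)}\,dx\,dy=\frac{(2\pi)^6}{4\pi}\int_{S^2}|\widehat f(\lambda\omega)|^2\,d\omega.
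\]
Thus the bounded Lipschitz function $\widehat f$ vanishes on the sphere $|\xi|=\lambda$, and consequently $\widehat f(\xi)/(|\xi|^4-\lambda^4)\in L^2$. By Plancherel's theorem the functions $(\Delta^2-\lambda^4-i\epsilon)^{-1}f$ remain bounded in $L^2$ as $\epsilon\searrow0$. By \eqref{eq:R} and dominated convergence they tend pointwise to $R_\lambda*f=-\psi$. Fatou's lemma gives $\psi\in L^2$, and $\psi=0$ because $\lambda^4$ is not an eigenvalue of $H$. This proves the claim and the proposition. \qed

\end{document}
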